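\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\title[Formality of generalised symmetric spaces]{Short proofs of the
formality theorems for generalised symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the Sullivan formality of all generalised symmetric spaces of
compact Lie groups from the positivity of one integral over the group.
A single lemma about two-forms then shows that such a space is not
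geometrically formal if the group is simple and the isotropy group is a
torus of dimension at least two. Neither argument distinguishes between
types of groups or of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is concerned with the quotients $G/H$ of a compact connected Lie
group by the fixed group of an automorphism $\Theta$ of finite order.
Kotschick and Terzi\'c~\cite{KT} showed that for simple $G$ these
generalised symmetric spaces are formal in the sense of Sullivan. They also
showed that many of them, notably the full flag manifolds of rank at least
two of the classical simple groups and of $G_2$, are not geometrically
formal in the sense of~\cite{K}. We give shorter proofs of both results.

The proof of formality in~\cite{KT} rests on the classification of
generalised symmetric spaces and on Terzi\'c's calculations~\cite{T}.
St\c{e}pie\'n~\cite{St} instead replaced $\Theta$ by an automorphism of the
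Dynkin diagram, which leaves the symmetric spaces and $Spin(8)/G_2$ to be
considered. Goertsches and Noshari~\cite{GN} used this reduction for
arbitrary automorphisms of compact connected groups. A proof free of case
distinctions is due to Carlson and Fok~\cite[Theorem~7.8]{CF}. It first
reduces to simple groups and to diagram automorphisms, and then applies a
criterion for representation rings derived from equivariant $K$-theory. The
last two papers also establish equivariant formality of the isotropy
action, which we do not discuss.

Our proof makes no reduction, and the case of symmetric spaces is not
assumed. Beyond the classical description of the cohomology of an arbitrary
homogeneous space, it needs no roots, Weyl groups or representation rings.
The point is to bound the number of generators of $H^*(G)$ fixed by
$\Theta$. This number is the order of vanishing at $t=1$ of
\[
\int_G\det\bigl(1-t\Ad(g)\circ d\Theta\bigr)\,dg \ .
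\]
The integrand is positive for $0\leq t<1$, so looking near one well-chosen
element of $G$ shows that the order is at most $\rk H$. Formality is then
read off from the Cartan algebra. The bound is one half of a theorem of
Brown~\cite{Brown}, but we prove it from scratch.

The failure of geometric formality is proved in~\cite{KT} family by family,
using explicit bases of the cohomology rings and induction along the leaves
of foliations. The full flag manifolds of $F_4$, $E_6$, $E_7$ and $E_8$
were treated later by Grama, Negreiros and Oliveira~\cite{GNO}. We keep the
idea from~\cite{KT} of contracting a relation between harmonic forms with
tangent vectors. However, we use only one relation, the one given by the
Killing form, and work in one tangent space at a time. This covers all
these examples at once.

Section~\ref{s:coh} states the classical theorems on which we rely, and
Section~\ref{s:formal} contains the proof of formality. In
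Section~\ref{s:tori} we extract two properties of the cohomology of
quotients by tori. Section~\ref{s:geo} shows that they are incompatible
with geometric formality.

\section{Classical results on real cohomology}\label{s:coh}

Throughout, $G$ is a compact connected Lie group of rank $n$ with Lie
algebra $\fg$, and cohomology has real coefficients. The identity component
of a group $H$ is written $H_0$. Linear forms in the polynomial algebra
$\R[\fg]$ have cohomological degree two. For the results of this section
see~\cite{HC,Borel,GHV}.

\subsection{Compact Lie groups}
For a closed subgroup $H\subset G$ with Lie algebra $\fh$, let
$\Omega_H(G)=(\R[\fh]\otimes\Omega^*(G))^H$ be the algebra of equivariant
differential forms for the action of $H$ by right translations. Let
$I\subset\R[\fg]^G$ be the ideal of invariant polynomials without constant
term. Since $\Omega_G(G)$ has the cohomology of a point, every $y\in I$ is
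the differential of some $\zeta\in\Omega_G(G)$. The component of $\zeta$ of
polynomial degree zero is a closed form on $G$, whose class is called the
\emph{suspension} of $y$. Suspension commutes with automorphisms of $G$.

\begin{thm}[\'E.~Cartan, Hopf, Chevalley, H.~Cartan, Borel]\label{t:group}
\leavevmode
\begin{enumerate}
\item Taking classes of bi-invariant forms identifies $(\Lambda\fg^*)^G$
with $H^*(G)$.
\item The suspension has kernel $I^2$. Its image $P$ is $n$-dimensional and
concentrated in odd degrees, and $H^*(G)=\Lambda P$.
\item Any homogeneous basis $y_1,\ldots,y_n$ of a graded complement of
$I^2$ in $I$ generates $\R[\fg]^G$ freely as a commutative algebra.
\end{enumerate}
\end{thm}

\subsection{The Cartan algebra}
Choose $y_1,\ldots,y_n$ as above, with suspensions $z_1,\ldots,z_n$. The
\emph{Cartan algebra} of $G/H$ is
\[
C=\R[\fh]^H\otimes\Lambda(z_1,\ldots,z_n) \ ,\qquad
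d\bigl(\R[\fh]^H\bigr)=0 \ ,\qquad dz_i=y_i|_{\fh} \ .
\]

\begin{thm}[H.~Cartan]\label{t:cartan}
For every closed subgroup $H\subset G$ there are quasi-isomorphisms of
commutative differential graded algebras
\[
C\longrightarrow\Omega_H(G)\longleftarrow\Omega^*(G/H) \ .
\]
\end{thm}

The first map sends $z_i$ to the restriction to $\fh$ of an element
$\zeta_i\in\Omega_G(G)$ with differential $y_i$, and the second is
pullback. The theorem is usually stated for connected $H$. In general, the
two maps for $H_0$ commute with the finite group $H/H_0$, because the
$\zeta_i$ are $G$-invariant. Passing to invariants is exact, and gives the
two maps for $H$.

\subsection{Generalised symmetric spaces}
Let $\Theta$ be an automorphism of $G$ of finite order $m$. We write
$\theta$ for its differential on $\fg$, and $G^\Theta$ for its fixed group.

\begin{defn}
The quotient $G/H$ is called a \emph{generalised symmetric space} if
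$G^\Theta_0\subset H\subset G^\Theta$ for some such $\Theta$.
\end{defn}

\section{Sullivan formality}\label{s:formal}

A manifold is \emph{formal} if a chain of quasi-isomorphisms of commutative
differential graded algebras joins its de Rham algebra to its cohomology,
taken with zero differential. We shall prove the following.

\begin{thm}\label{t:formal}
Let $\Theta$ be an automorphism of finite order of a compact connected Lie
group $G$, and let $H\subset G^\Theta$ be a closed subgroup with
$\rk H=\rk G^\Theta=k$. Then $G/H$ is formal. In particular, every
generalised symmetric space of $G$ is formal.

Moreover, the generators $y_i$ can be chosen so that $y_{k+1},\ldots,y_n$
vanish on $\fh$, the restrictions of $y_1,\ldots,y_k$ form a regular
sequence in $\R[\fh]^{H_0}$, and
\begin{equation}\label{eq:coh}
H^*(G/H)\cong\R[\fh]^H/\langle y_1|_{\fh},\ldots,y_k|_{\fh}\rangle
\otimes\Lambda(z_{k+1},\ldots,z_n) \ .
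\end{equation}
\end{thm}

Here $G$ need not be simple, and $H$ need not be connected. We begin with
the bound mentioned in the introduction. Let $P^\Theta\subset P$ be the
subspace fixed by $\Theta^*$.

\begin{lem}\label{l:count}
We have $\dim P^\Theta\leq\rk G^\Theta$.
\end{lem}

\begin{proof}
Put $A_g=\Ad(g)\theta$ for $g\in G$. These maps belong to the adjoint
action of the compact group $G\rtimes\langle\Theta\rangle$, so all their
eigenvalues have modulus one. Integration against the normalised Haar
measure projects $\Lambda^j\fg^*$ onto $(\Lambda^j\fg^*)^G=H^j(G)$. Hence
\[
\tr\bigl(\Theta^*|H^j(G)\bigr)=\int_G\tr(\Lambda^jA_g)\,dg \ .
\]
Take a homogeneous eigenbasis for $\Theta^*$ in $P\otimes\mathbb{C}$, with
eigenvalues $\varepsilon_i$ and odd degrees $m_i$. Multiplying by $(-t)^j$,
summing over $j$, and using $H^*(G)=\Lambda P$, we obtain
\begin{equation}\label{eq:int}
\prod_{i=1}^n(1-\varepsilon_it^{m_i})=\int_G\det(1-tA_g)\,dg \ .
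\end{equation}
The left-hand side vanishes at $t=1$ to order $\dim P^\Theta$. It therefore
suffices to bound the right-hand side from below, for $0\leq t<1$, by a
positive multiple of $(1-t)^k$, where $k=\rk G^\Theta$.

Let $S$ be a maximal torus of $G^\Theta_0$, with Lie algebra $\fs$, and
choose $a\in S$ such that $a^m$ generates a dense subgroup of $S$. As
$\Ad(a)$ commutes with $\theta$, we have $A_a^m=\Ad(a^m)$. So a vector
fixed by $A_a$ is fixed by $\Ad(S)$, and hence also by $\theta$. By
maximality of $S$ it lies in $\fs$. Thus the eigenvalue $1$ of $A_a$ has
multiplicity at most $k$. By continuity there are a neighbourhood $U$ of
$a$ and a $\delta>0$ such that, for $g\in U$, at least $\dim G-k$ of the
eigenvalues $\lambda$ of $A_g$ satisfy $|1-\lambda|\geq2\delta$.

For $|\lambda|=1$ and $0\leq t<1$ the triangle inequality gives
\[
|1-t\lambda|\geq1-t
\qquad\text{and}\qquad
|1-t\lambda|\geq\tfrac12|1-\lambda| \ .
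\]
For every $g\in G$, the real polynomial $\det(1-tA_g)$ equals $1$ at $t=0$
and has no zero in $[0,1)$. So on this interval it is positive, and equal
to $\prod_\lambda|1-t\lambda|$. Discarding the complement of $U$, we find
\[
\int_G\det(1-tA_g)\,dg\ \geq\ \vol(U)\,\delta^{\dim G-k}\,(1-t)^k \ .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formal}]
Since $\Theta$ has finite order, $I^2$ has a $\Theta$-invariant graded
complement $Q$ in $I$, and $Q=Q^\Theta\oplus(1-\Theta^*)Q$. Choose
homogeneous bases $y_1,\ldots,y_r$ and $y_{r+1},\ldots,y_n$ of the two
summands. Suspension identifies $Q^\Theta$ with $P^\Theta$, so $r\leq k$ by
Lemma~\ref{l:count}. As $\theta$ is the identity on $\fh$, every polynomial
of the form $y-\Theta^*y$ vanishes on $\fh$. The Cartan algebra therefore
splits as
\[
C=K\otimes\bigl(\Lambda(z_{r+1},\ldots,z_n),0\bigr) \ ,\qquad
K=\R[\fh]^H\otimes\Lambda(z_1,\ldots,z_r) \ .
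\]
The factor $K$ is the Koszul complex of $y_1|_{\fh},\ldots,y_r|_{\fh}$. It
is graded by the number of factors $z_i$, and its cohomology in exterior
degree zero is
$B=\R[\fh]^H/\langle y_1|_{\fh},\ldots,y_r|_{\fh}\rangle$.

Suppose first that $H$ is connected, so that $\R[\fh]^H$ is a polynomial
ring in $k$ variables. By Theorem~\ref{t:cartan}, $B$ embeds in $H^*(G/H)$,
and so is finite-dimensional. In a graded polynomial ring in $k$ variables,
a proper homogeneous ideal of finite codimension needs at least $k$
generators, and any $k$ homogeneous generators form a regular
sequence~\cite[\S2.1 and Appendix]{BH}. Hence $r=k$, our sequence is
regular, and its Koszul complex $K$ has no cohomology in positive exterior
degree. This vanishing holds for disconnected $H$ too, because $K$ is then
the $H/H_0$-invariant part of the corresponding complex for $H_0$.

Consequently the morphism $K\to(B,0)$ which kills $z_1,\ldots,z_k$ is a
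quasi-isomorphism. Tensoring with $\Lambda(z_{k+1},\ldots,z_n)$ gives a
quasi-isomorphism from $C$ to the right-hand side of~\eqref{eq:coh} with
zero differential. Theorem~\ref{t:cartan} completes the proof.
\end{proof}

\begin{rem}
For $\Theta=\mathrm{id}$, formula~\eqref{eq:int} is \'E.~Cartan's integral
for the Poincar\'e polynomial~\cite{EC}. Sorting the generators by their
eigenvalues is a classical device for involutions, compare~\cite{GHV}. The
equality $\dim P^\Theta=\rk G^\Theta$, which came out of the proof, is
Brown's theorem~\cite{Brown}. It can also be derived from Springer's
results on regular vectors of reflection groups~\cite{Sp}, once $\Theta$ is
known to preserve a Weyl chamber. The estimate of~\eqref{eq:int} is what
allows us to do without all of this structure theory.
\end{rem}

\section{The cohomology of quotients by tori}\label{s:tori}

We now specialise Theorem~\ref{t:formal} to the case where $H$ is a maximal
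torus of $G^\Theta_0$. Only the following consequence will be needed.

\begin{prop}\label{p:tori}
Let $G$ be simple, and let $S$ be a maximal torus of $G^\Theta_0$, of
dimension $k\geq2$. There are classes $x_1,\ldots,x_k\in H^2(G/S)$ such
that $x_1^2+\ldots+x_k^2=0$, and such that some monomial of degree $k+1$ in
the $x_i$ is non-zero.
\end{prop}

\begin{proof}
Let $x_1,\ldots,x_k$ be orthonormal coordinates on $\fs$ for the negative
of the Killing form of $\fg$. By~\eqref{eq:coh}, $H^*(G/S)$ contains the
subalgebra
\[
B=\R[x_1,\ldots,x_k]/\langle y_1|_{\fs},\ldots,y_k|_{\fs}\rangle \ .
\]
Every element of $I$ restricts to zero in $B$. Applied to the Killing form,
this gives $x_1^2+\ldots+x_k^2=0$.

Let $d_i$ be the polynomial degree of $y_i$. Since the $y_i|_{\fs}$ with
$i\leq k$ form a regular sequence, the Hilbert series of $B$ with respect
to polynomial degree is
\[
\prod_{i=1}^k\bigl(1+t+\ldots+t^{d_i-1}\bigr) \ .
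\]
A compact simple Lie algebra has no non-zero invariant linear form, and
only one invariant quadratic form up to scale. So $d_i\geq2$ for all $i$,
with equality at most once. The product therefore has degree at least
$2k-1\geq k+1$, and its coefficient of $t^{k+1}$ is positive.
\end{proof}

\section{Non-existence of formal metrics}\label{s:geo}

A closed manifold is \emph{geometrically formal}~\cite{K} if it carries a
Riemannian metric whose harmonic forms are closed under the wedge product.
No invariance is required of the metric.

\begin{thm}\label{t:geo}
Let $\Theta$ be an automorphism of finite order of a compact connected
simple Lie group $G$, and let $S$ be a maximal torus of $G^\Theta_0$. If
$\dim S\geq2$, then $G/S$ is not geometrically formal.
\end{thm}

This applies to every generalised symmetric space of a simple group whose
isotropy group is a torus of dimension at least two. Taking
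$\Theta=\mathrm{id}$ gives the full flag manifolds of all simple groups of
rank at least two. The automorphisms with fixed groups $SO(2l+1)$, $Sp(l)$,
$Spin(2l+1)$ and $G_2$ give, for $l\geq2$,
\[
SU(2l+1)/T^l \ ,\quad SU(2l)/T^l \ ,\quad Spin(2l+2)/T^l \ ,\quad
Spin(8)/T^2 \ .
\]
Thus all the examples of~\cite{KT} are included, and so is $E_6/T^4$ with
$T^4\subset F_4$.

The theorem comes down to a fact of linear algebra.

\begin{lem}\label{l:squares}
Let $V$ be a finite-dimensional real vector space, and suppose that
$x_1,\ldots,x_k\in\Lambda^2V^*$ satisfy
\begin{equation}\label{eq:squares}
x_1\wedge x_1+\ldots+x_k\wedge x_k=0 \ .
\end{equation}
Then every monomial of degree $k+1$ in the $x_i$ vanishes.
\end{lem}

\begin{proof}
Choose $v\in V$ for which the span of $i_vx_1,\ldots,i_vx_k$ has the
largest possible dimension, say $p\leq k$. An orthogonal substitution of
the $x_i$ affects neither the hypothesis nor the conclusion. So we may
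assume that the one-forms $\alpha_i=i_vx_i$ with $i\leq p$ are linearly
independent, and that $i_vx_j=0$ for $j>p$. Let $W$ be the common kernel of
$\alpha_1,\ldots,\alpha_p$. We claim that every $x_j$ restricts to zero on
$W$.

Suppose $j\leq p$. Contracting~\eqref{eq:squares} with $v$ gives
$\sum_{i\leq p}\alpha_i\wedge x_i=0$. Evaluate this on $(e,w,w')$, where
$w,w'\in W$ and $\alpha_i(e)=\delta_{ij}$. The result is $x_j(w,w')=0$.

Suppose $j>p$. By the choice of $v$, for all $u\in V$ and $t\in\R$ we have
\[
i_{v+tu}x_1\wedge\ldots\wedge i_{v+tu}x_p\wedge i_{v+tu}x_j=0 \ .
\]
The coefficient of $t$ is
$\alpha_1\wedge\ldots\wedge\alpha_p\wedge i_ux_j$. Hence $i_ux_j$ is a
linear combination of the $\alpha_i$, and vanishes on $W$. This proves the
claim.

It follows that all the $x_j$ lie in the ideal of $\Lambda V^*$ generated
by $\alpha_1,\ldots,\alpha_p$. Any product of more than $p$ elements of
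this ideal is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:geo}]
Suppose that products of harmonic forms are harmonic for some metric on
$G/S$, and represent the classes $x_i$ of Proposition~\ref{p:tori} by
harmonic forms. Then $\sum x_i\wedge x_i$ is both harmonic and exact, so it
is zero. By Lemma~\ref{l:squares}, applied in each tangent space, every
monomial of degree $k+1$ in these forms vanishes identically. This
contradicts Proposition~\ref{p:tori}.
\end{proof}

\begin{rem}
The case $j\leq p$ in the proof of Lemma~\ref{l:squares} is a version of
Cartan's lemma. The use of a vector of maximal rank is borrowed from
Moore's treatment of flat bilinear forms~\cite{Moore}. The area forms of
the factors of $(S^2)^k$ show that $k+1$ cannot be replaced by $k$.
\end{rem}

\begin{rem}
The classes of Proposition~\ref{p:tori} keep their properties on the
product of $G/S$ with any closed manifold. Hence the full flag manifold of
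an arbitrary compact connected Lie group is geometrically formal only if it
is a product of two-spheres.
\end{rem}

\end{document}
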